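\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title[The $T1$ theorem for weakly singular operators]
{A short proof of the $T1$ theorem for weakly singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an integral operator with a standard kernel of order $-1$.
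V\"ah\"akangas proved that $\nabla T$ and $\nabla T^t$ are bounded on
$L^p(\R^n)$, $1<p<\infty$, precisely when $T1,T^t1\in\cI^1(\BMO)$.
We give a short direct proof, in which the regularity of the kernel is used
only once, to obtain a size estimate. The proof treats all $p$ together, and
it shows that the boundedness of $\nabla T$ is decided by $T1$ alone.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a simple proof of a criterion, due to V\"ah\"akangas \cite{V},
for an integral operator
\[
Tf(x)=\int_{\R^n}K(x,y)f(y)\ud y,\qquad n\ge2,
\]
to gain one derivative in $L^p$. The model case is the Riesz potential
$\cI^1$, whose gradient is the vector of Riesz transforms.

Let $0<\delta\le1$. We write $T\in\SK^{-1}(\delta)$, and call $K$ a
\emph{standard kernel of order $-1$}, if $K$ is continuous off the diagonal
and both $K$ and $K^t(x,y)=K(y,x)$ satisfy
\begin{gather}
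|K(x,y)|\le C_K|x-y|^{1-n},\label{size}\\
|K(x+h,y)+K(x-h,y)-2K(x,y)|\le C_K|h|^{1+\delta}|x-y|^{-n-\delta}
\label{smooth}
\end{gather}
for $x\ne y$ and $|h|\le|x-y|/2$. The transpose $T^t$ is the operator with
kernel $K^t$. As in \cite{V}, we regard $T$ as a map $\cS_0\to\cS'/\cP$ from
Schwartz functions with all moments zero to tempered distributions modulo
polynomials. The element $T1$ of $\cS'/\cP$ is described in
Section~\ref{sec:kernel}. The main theorem of \cite{V} reads as follows.

\begin{thm}[V\"ah\"akangas]\label{main}
For $T\in\SK^{-1}(\delta)$, each of these statements implies the other two:
\begin{itemize}
\item $T1$ and $T^t1$ belong to $\cI^1(\BMO)$;
\item $\nabla T$ and $\nabla T^t$ extend boundedly to $L^2$;
\item $\nabla T$ and $\nabla T^t$ extend boundedly to $L^p$ for every
$1<p<\infty$.
\end{itemize}
\end{thm}

We prove a more precise statement, which gives Theorem~\ref{main} when it is
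applied to $T$ and to $T^t$.

\begin{thm}\label{onesided}
Let $T\in\SK^{-1}(\delta)$. If $T1\in\cI^1(\BMO)$, then $\nabla T$ extends
boundedly to $L^p$ for every $1<p<\infty$. If $\nabla T$ extends boundedly to
$L^2$, then $T1\in\cI^1(\BMO)$.
\end{thm}

The proof in \cite{V} first settles the case $T1=0=T^t1$ by the
$\phi$-transform and the almost diagonal matrices of Frazier and Jawerth
\cite{FJ}. It then subtracts two paraproducts. Their kernels must be shown to
be standard of order $-1$, and their boundedness is taken from Wang \cite{W}.
The dissertation \cite{Vth}, which is about operators on domains, also passes
through a reduced $T1$ theorem on $\R^n$. Operators of general order, under
vanishing moment conditions, are studied in \cite{T,CHO}. Another possible
route is to differentiate $K$, verify the Calder\'on--Zygmund estimates for
the derivative, and quote the $T1$ theorem of David and Journ\'e \cite{DJ}.
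That route carries with it a proof of the latter theorem, such as one of those
in \cite{CM,FMM,LM}.

Our proof uses no $T1$ theorem, no sequence spaces and no reduction to
$T1=0$, and it never differentiates the kernel. We quote the
Littlewood--Paley inequality, the Fefferman--Stein maximal inequality, and the
Carleson measure description of $\BMO$. The last of these serves only to
restate the condition on $T1$, as it does in \cite{V}.

Let $\Delta_\nu$ be the Littlewood--Paley operators and $P_\nu$ the
corresponding approximate identity. We compare
$\Theta_\nu f=2^\nu\Delta_\nu Tf$ with $\Theta_\nu1\cdot P_\nu f$. This device
is due to Coifman and Meyer \cite{CM}, and it underlies the square function
theorems of Christ and Journ\'e \cite{CJ} and Semmes \cite{Se}, which are the
closest in method to this note. Those theorems require the kernel of
$\Theta_\nu$ to be H\"older continuous in its second variable, in order to
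control the high frequencies of $f$. The observation behind our proof is that
no such estimate is needed here. The size bound for the kernel of
$\Theta_\nu$, applied to $T^t$, says that $T\Delta_\mu$ has size $2^{-\mu}$.
Hence $\Theta_\nu\Delta_\mu$ has size $2^{\nu-\mu}$, without any cancellation
in $T$. The remaining term $\Theta_\nu1\cdot P_\nu f$ is handled for all $p$
at once by the dyadic form of Fefferman's inequality.

Section~\ref{sec:prelim} fixes notation and states the quoted results. The
kernel estimate is in Section~\ref{sec:kernel}, and the comparison just
described is in Section~\ref{sec:point}. In Section~\ref{sec:full} we prove
Theorem~\ref{onesided} and recover its Sobolev space formulation from
\cite{V}. The characterization of almost diagonal operators, which is a
separate result of \cite{V}, is not considered here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

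We put $\langle f,g\rangle=\int fg$ and
$\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\ud x$. The Riesz potential $\cI^s$ is
the Fourier multiplier $|\xi|^{-s}$. It acts continuously on $\cS_0$, and by
duality on $\cS'/\cP=\cS_0'$. For $1<p<\infty$ the space $\cS_0$ is dense in
$L^p$ and in $L^{p'}$. Thus $\nabla T$ extends boundedly to $L^p$ if and only
if
\begin{equation}\label{goal}
|\langle Tf,\partial_jg\rangle|\le C\|f\|_p\|g\|_{p'},
\qquad f,g\in\cS_0,\quad 1\le j\le n.
\end{equation}
By \eqref{size}, $T$ and $T^t$ map $\cS$ continuously into $L^\infty$.

The indices $\mu,\nu,k$ range over $\Z$, and $\cD_\nu$ is the family of dyadic
cubes of side $2^{-\nu}$. For a kernel $\psi$ we write
$\psi_\nu(x)=2^{\nu n}\psi(2^\nu x)$. For a sequence of functions we write
$\|u^\nu\|_{L^p(\ell^2)}=\|(\sum_\nu|u^\nu|^2)^{1/2}\|_p$. Constants implied
by $\lesssim$ may depend on $n$, $\delta$, $C_K$, the exponents and the fixed
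auxiliary kernels.

Let $M$ be the Hardy--Littlewood maximal operator, let $M^2=M\circ M$, and set
$w^\epsilon(x)=(1+|x|)^{-n-\epsilon}$ for $\epsilon>0$. If
$|\psi|\lesssim w^\epsilon$, in particular if $\psi\in\cS$, then summing over
dyadic annuli centred at $z$ gives
\begin{equation}\label{max}
|\psi_\nu*u(x)|\lesssim Mu(z)\qquad\text{when }|x-z|\le\sqrt n\,2^{-\nu}.
\end{equation}

\subsection{Littlewood--Paley theory}

Fix a real radial $\phi\in\cS$ such that $\hat\phi$ is supported in
$\{1/2<|\xi|<2\}$, does not vanish for $3/5\le|\xi|\le5/3$, and satisfies
$\sum_\nu\hat\phi(2^{-\nu}\xi)^2=1$ for $\xi\ne0$. Define
\[
\Delta_\nu f=\phi_\nu*f,\qquad
P_\nu f=\sum_{\mu\le\nu}\Delta_\mu^2f=\Phi_\nu*f .
\]
Here $\hat\Phi\in C_c^\infty$ equals $1$ on the unit ball, so
$P_{\nu+1}\Delta_\nu=\Delta_\nu$. For $f\in\cS_0$ we have
$f=\sum_\nu\Delta_\nu^2f$ with convergence in $\cS$, and
\begin{equation}\label{lift}
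2^{s\nu}\Delta_\nu f=(\cI^s\phi)_\nu*\cI^{-s}f,\qquad s\in\R.
\end{equation}

We use the following classical inequalities for $1<p<\infty$. The first is the
Littlewood--Paley inequality \cite{G}, valid for $\psi\in\cS$ with
$\int\psi=0$. The second is the Fefferman--Stein inequality \cite{FS1}, which
includes the scalar maximal theorem:
\begin{align}
\|\psi_\nu*f\|_{L^p(\ell^2)}&\lesssim\|f\|_p,\label{LP}\\
\|Mu^\nu\|_{L^p(\ell^2)}&\lesssim\|u^\nu\|_{L^p(\ell^2)}.\label{FS}
\end{align}
Finally, an element $b\in\cS'/\cP$ belongs to $\cI^1(\BMO)$ if and only if
\begin{equation}\label{bmo}
\|b\|_*^2=\sup_k\sup_{Q\in\cD_k}\frac1{|Q|}\int_Q
\sum_{\nu\ge k}|2^\nu\Delta_\nu b|^2<\infty .
\end{equation}
This is the identity $\cI^1(\BMO)=\dot F^{12}_\infty$; see \cite{FS2} and
\cite[Section 5]{FJ}.

\section{The kernel estimate and the meaning of $T1$}\label{sec:kernel}

From now on $T\in\SK^{-1}(\delta)$. Define
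\[
\theta_\nu(x,y)=2^\nu\int\phi_\nu(x-z)K(z,y)\ud z,\qquad
\Theta_\nu u(x)=\int\theta_\nu(x,y)u(y)\ud y .
\]
By Fubini's theorem, $\Theta_\nu u=2^\nu\Delta_\nu Tu$ for $u\in\cS$. The next
lemma is the only place where \eqref{smooth} is used. It corresponds to the
first lemma of \cite[Section 4]{V}, and the proof is a shortened form of the
one given there.

\begin{lem}\label{kernel}
We have $|\theta_\nu(x,y)|\lesssim w^\delta_\nu(x-y)$ for all $\nu$, $x$
and $y$.
\end{lem}

\begin{proof}
The kernel $2^{-\nu(n-1)}K(2^{-\nu}x,2^{-\nu}y)$ satisfies \eqref{size} and
\eqref{smooth} with the same constant, so we may take $\nu=0$. Splitting the
integral at $|a+h|=1$ shows that
\begin{equation}\label{unif}
\sup_{a\in\R^n}\int w^1(h)|a+h|^{1-n}\ud h<\infty .
\end{equation}
Hence $|\theta_0|\lesssim1$ by \eqref{size}. Now let $r=|x-y|\ge1$. Since
$\phi$ is even and has integral zero,
\[
2\theta_0(x,y)=\int\phi(h)\big[K(x+h,y)+K(x-h,y)-2K(x,y)\big]\ud h .
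\]
The region $|h|\le r/2$ contributes $O(r^{-n-\delta})$ by \eqref{smooth}. On
the region $|h|>r/2$ we have $|\phi(h)|\lesssim r^{-n-\delta}w^1(h)$. By
\eqref{size}, \eqref{unif} and $|K(x,y)|\le C_K$, this region also contributes
$O(r^{-n-\delta})$.
\end{proof}

In particular, $\Theta_\nu$ is bounded on $L^2$ and on $L^\infty$. The kernel
of $2^\nu T^t\Delta_\nu$ is $\theta_\nu(y,x)$, and we may exchange the roles
of $T$ and $T^t$. Therefore
\begin{equation}\label{gain}
|T\Delta_\nu u|+|T^t\Delta_\nu u|\lesssim2^{-\nu}\,w^\delta_\nu*|u|,
\qquad u\in\cS .
\end{equation}
For $g=\sum_\nu\Delta_\nu^2g\in\cS_0$ it follows that
\[
\|T^tg\|_1\lesssim\sum_\nu2^{-\nu}\|\Delta_\nu g\|_1
\lesssim\|g\|_1+\|\cI^2g\|_1,
\]
where we used \eqref{lift} with $s=-2$ for $\nu<0$. So the following
definition makes sense.

\begin{defn}
The element $T1\in\cS'/\cP$ is given by $\langle T1,g\rangle=\int T^tg$ for
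$g\in\cS_0$.
\end{defn}

\begin{rmk}
If $\eta\in\cS$ and $\eta(0)=1$, then dominated convergence gives
\[
\langle T(\eta(2^{-m}\cdot)),g\rangle=\int\eta(2^{-m}y)\,T^tg(y)\ud y
\longrightarrow\langle T1,g\rangle\qquad(m\to\infty)
\]
for every $g\in\cS_0$. In \cite{V}, $T1$ is defined as the unique element of
$\cS'/\cP$ that realizes these limits for one such $\eta$ and for the dyadic
translates and dilates $g$ of a dual pair of Littlewood--Paley functions. The
two definitions therefore agree.
\end{rmk}

Taking $g=2^\nu\phi_\nu(x-\cdot)$, for which $T^tg=\theta_\nu(x,\cdot)$, we
find
\begin{equation}\label{theta1}
2^\nu\Delta_\nu(T1)=\Theta_\nu1 .
\end{equation}

\section{A pointwise estimate}\label{sec:point}

Nothing is assumed about $T1$ or $T^t1$ in this section. Put
$\epsilon=\delta/2$.

\begin{lem}\label{point}
For $u\in\cS$ and all $\mu,\nu$,
\begin{align}
|\Theta_\nu\Delta_\mu u|&\lesssim2^{\nu-\mu}M^2u,\label{high}\\
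|\Theta_\nu\Delta_\mu u-\Theta_\nu1\cdot\Delta_\mu u|
&\lesssim2^{\epsilon(\mu-\nu)}M^2u.\label{low}
\end{align}
\end{lem}

\begin{proof}
By \eqref{max} and \eqref{gain},
\[
|\Theta_\nu\Delta_\mu u|=2^\nu|\Delta_\nu T\Delta_\mu u|
\lesssim2^\nu M(T\Delta_\mu u)\lesssim2^{\nu-\mu}M^2u .
\]
For \eqref{low}, let $v=\Delta_\mu u$. By \eqref{max} we have
$|v|\lesssim Mu$, and $|\nabla v|\lesssim2^\mu Mu(x)$ on the ball
$B(x,2^{-\mu})$. We use the first bound if $|x-y|\ge2^{-\mu}$ and the second
otherwise, and obtain
\[
|v(y)-v(x)|\lesssim(2^\mu|x-y|)^\epsilon\big(Mu(x)+Mu(y)\big).
\]
By Lemma~\ref{kernel}, the left side of \eqref{low} at $x$ is then
\[
\Big|\int\theta_\nu(x,y)\big(v(y)-v(x)\big)\ud y\Big|
\lesssim2^{\epsilon(\mu-\nu)}\int w^\epsilon_\nu(x-y)
\big(Mu(x)+Mu(y)\big)\ud y .
\]
Now apply \eqref{max} and $Mu\le M^2u$.
\end{proof}

\begin{prop}\label{remainder}
Let $R_\nu f=\Theta_\nu f-\Theta_\nu1\cdot P_\nu f$. Then
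$\|R_\nu f\|_{L^p(\ell^2)}\lesssim\|f\|_p$ for $f\in\cS_0$ and $1<p<\infty$.
\end{prop}

\begin{proof}
Expand $f=\sum_\mu\Delta_\mu^2f$ and apply Lemma~\ref{point} with
$u=\Delta_\mu f$, using \eqref{high} for $\mu>\nu$ and \eqref{low} for
$\mu\le\nu$. This gives
\[
|R_\nu f|\lesssim\sum_\mu2^{-\epsilon|\mu-\nu|}M^2(\Delta_\mu f).
\]
The claim follows from Young's inequality in $\ell^2(\Z)$, two applications of
\eqref{FS}, and \eqref{LP}.
\end{proof}

\section{The full $T1$ theorem}\label{sec:full}

\subsection{Fefferman's inequality}

The next lemma is the dyadic form of Fefferman's inequality. We include the
classical martingale proof; see Garsia \cite{Ga} and Herz \cite{H}.

\begin{lem}\label{feff}
Suppose that $\int_Q\sum_{\nu\ge k}|a^\nu|^2\le A^2|Q|$ for all $k$ and all
$Q\in\cD_k$. If $H^\nu\ge0$ is constant on each cube of $\cD_\nu$, then
\[
\sum_\nu\int|a^\nu|H^\nu\le2A\,\|H^\nu\|_{L^1(\ell^2)} .
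\]
\end{lem}

\begin{proof}
We may assume that $A=1$ and that only finitely many $H^\nu$ are nonzero. Let
$\sigma^\nu=(\sum_{k\le\nu}|H^k|^2)^{1/2}$ and
$d^\nu=\sigma^\nu-\sigma^{\nu-1}$. Then $d^\nu\ge0$ is constant on each cube
of $\cD_\nu$, and $|H^\nu|^2\le2\sigma^\nu d^\nu$. Hence
$|a^\nu|H^\nu\le d^\nu+|a^\nu|^2\sigma^\nu$. Since
$\sigma^\nu=\sum_{k\le\nu}d^k$, we get
\[
\sum_\nu\int|a^\nu|H^\nu
\le\sum_k\int d^k\Big(1+\sum_{\nu\ge k}|a^\nu|^2\Big)
\le2\sum_k\int d^k=2\|H^\nu\|_{L^1(\ell^2)} .\qedhere
\]
\end{proof}

\subsection{The theorem and its converse}

\begin{proof}[Proof of Theorem~\ref{onesided}]
\emph{Sufficiency.} Let $\|T1\|_*<\infty$, $1<p<\infty$ and $f,g\in\cS_0$. Put
$g^\nu=2^{-\nu}\Delta_\nu\partial_jg=(\partial_j\phi)_\nu*g$, so that
$\|g^\nu\|_{L^{p'}(\ell^2)}\lesssim\|g\|_{p'}$ by \eqref{LP}. From
$\partial_jg=\sum_\nu\Delta_\nu^2\partial_jg$ we get
$\langle Tf,\partial_jg\rangle=\sum_\nu\langle\Theta_\nu f,g^\nu\rangle$, and
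so
\[
|\langle Tf,\partial_jg\rangle|
\le\sum_\nu\int|R_\nu f|\,|g^\nu|
+\sum_\nu\int|\Theta_\nu1|\,|P_\nu f\cdot g^\nu| .
\]
The first sum is $\lesssim\|f\|_p\|g\|_{p'}$ by H\"older's inequality and
Proposition~\ref{remainder}.

For the second sum, let $H^\nu$ equal $\sup_Q|P_\nu f\cdot g^\nu|$ on each
$Q\in\cD_\nu$. Since $g^\nu=P_{\nu+1}g^\nu$, estimate \eqref{max} gives
$H^\nu\lesssim Mf\cdot Mg^\nu$. By \eqref{bmo} and \eqref{theta1},
Lemma~\ref{feff} applies with $a^\nu=\Theta_\nu1$ and $A=\|T1\|_*$. By
H\"older's inequality and \eqref{FS}, the second sum is therefore
\[
\lesssim\|T1\|_*\|Mf\|_p\|Mg^\nu\|_{L^{p'}(\ell^2)}
\lesssim\|T1\|_*\|f\|_p\|g\|_{p'} .
\]
This proves \eqref{goal}.

\emph{Necessity.} Suppose that $\nabla T$ extends to $L^2$ with norm $N$.
Write $\phi=\sum_j\partial_j\psi^j$, where $\psi^j\in\cS_0$ has Fourier
transform $-i\xi_j|\xi|^{-2}\hat\phi(\xi)$. For $f\in\cS_0$ we have
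$\Theta_\nu f=\sum_j\psi^j_\nu*\partial_jTf$, so \eqref{LP} yields
\[
\sum_\nu\|\Theta_\nu f\|_2^2\lesssim N^2\|f\|_2^2 .
\]
Each $\Theta_\nu$ is bounded on $L^2$. By density the same bound holds for all
$f\in L^2$, first for finite sums and then for the whole series.

Let $Q\in\cD_k$, and let $3Q$ be the concentric cube with three times the
side. For $x\in Q$, Lemma~\ref{kernel} gives
\[
|\Theta_\nu1(x)-\Theta_\nu\chi_{3Q}(x)|
\lesssim\int_{|z|\ge2^{-k}}w^\delta_\nu(z)\ud z\lesssim2^{-\delta(\nu-k)} .
\]
Consequently
\[
\int_Q\sum_{\nu\ge k}|\Theta_\nu1|^2
\lesssim\sum_\nu\|\Theta_\nu\chi_{3Q}\|_2^2
+|Q|\sum_{\nu\ge k}2^{-2\delta(\nu-k)}\lesssim(N^2+1)|Q| .
\]
By \eqref{theta1} and \eqref{bmo}, this says that $T1\in\cI^1(\BMO)$.
\end{proof}

The proof of Theorem~\ref{main} is now complete as well.

\subsection{The Sobolev space formulation}

In \cite[Section 6]{V} the theorem is also stated for the spaces
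$\dot W^{\alpha,p}=\dot F^{\alpha2}_p$, normed by $\|\cI^{-\alpha}f\|_p$. This
form follows from the estimates above, and the conditions on $T1$ and $T^t1$
are needed only at the endpoints.

\begin{cor}
Let $T\in\SK^{-1}(\delta)$ and $1<p<\infty$. Then $T$ has a bounded extension
$\dot W^{\alpha,p}\to\dot W^{1+\alpha,p}$ in each of these cases:
\begin{itemize}
\item $-1<\alpha<0$;
\item $\alpha=0$ and $T1\in\cI^1(\BMO)$;
\item $\alpha=-1$ and $T^t1\in\cI^1(\BMO)$.
\end{itemize}
For $p=2$, the conditions in the last two cases are also necessary.
\end{cor}

\begin{proof}
The boundedness in question means that
\begin{equation}\label{sob}
|\langle Tf,g\rangle|\lesssim\|\cI^{-\alpha}f\|_p\|\cI^{1+\alpha}g\|_{p'},
\qquad f,g\in\cS_0 .
\end{equation}
The Riesz transforms show that $\|\cI^{-1}u\|_p$ and $\|\nabla u\|_p$ are
comparable, so the assertions for $\alpha=0$ are Theorem~\ref{onesided}. Those
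for $\alpha=-1$ follow, because \eqref{sob} is unchanged when $(T,\alpha,p)$
is replaced by $(T^t,-1-\alpha,p')$.

Let $-1<\alpha<0$. Lemma~\ref{kernel}, \eqref{max} and \eqref{high} give
$|\Theta_\nu\Delta_\mu u|\lesssim\min(1,2^{\nu-\mu})M^2u$. Expanding both $f$
and $g$, we obtain
\[
|\langle Tf,g\rangle|\lesssim\sum_{\mu,\nu}c_{\nu-\mu}
\int M^2(2^{\alpha\mu}\Delta_\mu f)\,|2^{-(1+\alpha)\nu}\Delta_\nu g|,
\]
where $c_k=2^{\alpha k}\min(1,2^k)$ is summable. Now \eqref{sob} follows from
the inequalities of Young and H\"older together with \eqref{FS}, \eqref{lift}
and \eqref{LP}.
\end{proof}

\end{document}
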